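\documentclass[onecolumn, 11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\muc}{\mu_{\mathrm{c}}}
\newcommand{\ee}{\mathrm{e}}

\title{A Short Proof of the Peeling Threshold for Random Hypergraphs
with Superlinearly Many Hyperedges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a few unknowns of a sparse random system of equations are revealed,
and that further unknowns are then found by substitution.
The peeling algorithm on a random hypergraph describes how far this procedure gets.
Mori and Watanabe found its sharp threshold for a superlinear number of hyperedges,
using comparison Markov chains, recursions for their moment generating functions, and the giant component.
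We give a short, self-contained proof.
Above the threshold it consists of two union bounds.
The main one runs over the positions at which the removed vertices appear in the list of hyperedges,
instead of over sets of vertices.
Below the threshold we add a Chernoff bound for a single binomial variable.
The same estimates give the large deviation bounds of Mori and Watanabe,
and the asymptotic number of vertices removed below the threshold.
\end{abstract}

\section{Introduction}
Peeling is a basic tool in the study of erasure codes~\cite{luby}, cuckoo hashing~\cite{cuckoo}
and attacks on Goldreich's generator~\cite{mkwy}.
In the version studied here, a sublinear number $\ell$ of the $n$ vertices of a random $k$-uniform hypergraph
are removed at the start, and a hyperedge that has lost $r-1$ of its vertices then loses the rest.
A related problem with $k=r=3$ was treated in~\cite{cow}.
Mori and Watanabe~\cite{mw} found the sharp threshold for all $3\le r\le k$.
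They follow the Markov chain of the numbers of hyperedges of each degree,
bound it between two other chains, and solve recursions for the moment generating functions of those chains.
Above the threshold, they then pass through a giant component to reach a linear number of removed vertices,
and finish by counting stopping sets.
We know of no other proof of the full statement.

Similar processes have been analyzed by following their trajectories,
with fluid limits or differential equations~\cite{dn,mn},
or with concentration inequalities along an exploration~\cite{jltv,km,kkm}.
The closest of these works is that of Janson, {\L}uczak, Turova and Vallier~\cite{jltv}
on bootstrap percolation in $G(n,p)$, where the threshold comes from the same kind of tangency as here.
Kang and Makai~\cite{km} gave a simple proof for that model, based on a martingale and the giant component.

Our proof above the threshold follows no trajectory.
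We bound directly the probability that the algorithm ends with exactly $t$ removed vertices.
A union bound over the possible final sets is useless for $t=\Theta(\ell)$,
since it has $\binom{n-\ell}{t-\ell}$ terms, each of size $\ee^{-\Theta(\ell)}$.
We instead specify the final set by saying \emph{where} its vertices are written in the list of hyperedges.
The resulting sum is a coefficient of the $m$th power of a polynomial, where $m$ is the number of hyperedges.
This one estimate yields the threshold constant and covers all $t$ from $\ell$ up to a small constant times $n$.
It is in the spirit of the classical count of components through their spanning trees~\cite{er}
and of encoding arguments~\cite{mmr}, but we have not seen it used for this problem.

Two other ingredients are borrowed ideas, and we prove what we need of both.
Larger $t$ are excluded by the usual first moment bound for stopping sets, as in~\cite{mw}.
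Below the threshold, we adapt the vertex-by-vertex exploration of Scalia-Tomba~\cite{st} and of~\cite{jltv},
counting hyperedges rather than vertices so that the count is exactly binomial.

\section{Main results}
Fix integers $3\le r\le k$ and a constant $\mu>0$.
Let $\ell=\ell(n)$ satisfy $\ell\to\infty$ and $\ell/n\to0$, and put
\[
m:=\left\lfloor \mu\,\frac{n^{r-1}}{\ell^{r-2}}\right\rfloor,
\qquad
\muc:=\binom{k}{r}^{-1}\frac{(r-2)^{r-2}}{r(r-1)^{r-1}}.
\]
Note that $m/n\to\infty$. Throughout, $n$ is sufficiently large.

\begin{definition}[Random hypergraph]
Let $e_1,\dotsc,e_m$ be independent uniform $k$-subsets of $[n]:=\{1,\dotsc,n\}$.
We write $G_k(n,m,\ell)$ for this hypergraph with the vertices of $L:=[\ell]$ removed.
\end{definition}

We prove the following two theorems, which contain the main results of Mori and Watanabe~\cite[Theorems~2 and~3]{mw}.
The algorithm is recalled in Definition~\ref{def:peel}.

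\begin{theorem}\label{thm:above}
If $\mu>\muc$, then with high probability only $o(n)$ vertices of $G_k(n,m,\ell)$ survive the $(k-r+2)$-peeling algorithm.
If moreover $m=\omega(n\log n)$, then with high probability no vertex survives.
\end{theorem}

\begin{theorem}\label{thm:below}
If $\mu<\muc$, then with high probability the $(k-r+2)$-peeling algorithm removes
$(\tau^*+o(1))\ell=\Theta(\ell)$ vertices of $G_k(n,m,\ell)$,
where $\tau^*$ is the unique root in $(0,1/(r-2))$ of $\tau=\mu r\binom{k}{r}(1+\tau)^{r-1}$.
\end{theorem}

The large deviation bounds of~\cite{mw} are recovered as well, in Corollary~\ref{cor:ld}.

\section{Peeling algorithm, stopping sets and closed sets}
From now on we write
\[
s:=r-1\ge2,\qquad q:=k-s\ge1,\qquad a:=\mu\binom{k}{s}.
\]

\begin{definition}[Peeling algorithm]\label{def:peel}
As long as some hyperedge has at most $q$ remaining vertices,
the $(k-r+2)$-peeling algorithm picks such a hyperedge and removes it together with those vertices.
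\end{definition}

\begin{definition}[Closed set]
A set $B\subseteq[n]$ is \emph{closed} if it contains every hyperedge that has at least $s$ vertices in $B$.
The complement of a closed set is called a \emph{stopping set}~\cite{di,mw}.
\end{definition}

Let $R$ consist of $L$ and all vertices removed by the algorithm, and let $T:=|R|$.
The algorithm halts only at a closed set, and it never removes a vertex outside a closed set containing $L$.
Hence $R$ is the smallest closed set containing $L$,
and the largest stopping set of $G_k(n,m,\ell)$ has size $n-T$.

\section{Analysis of stopping sets}
In this section, we state three bounds on the distribution of $T$ and deduce the main results from them.
The first deals with small and linear-size stopping sets. Its routine proof is in Appendix~\ref{apx:small}.

\begin{lemma}[Small and linear-size stopping sets]\label{lem:small}
Fix $\delta\in(0,1)$ and let $\epsilon_n:=\exp\{-\delta^{k-1}m/(2n)\}$, so that $\epsilon_n\to0$.
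Then $\Pr(T=n-u)\le(\ee\,\epsilon_n)^u$ for all integers $u$ with $\epsilon_n n\le u<(1-\delta)n$.
\end{lemma}

The other two deal with large stopping sets, and are proved in Sections~\ref{sec:evo} and~\ref{sec:gen}.
They are expressed through the exponent of~\cite{mw},
\[
\varphi(\lambda,\tau):=a(1+\tau)^s(\ee^{q\lambda}-1)-\lambda\tau .
\]

\begin{lemma}[Passing a given size]\label{lem:pass}
For all $\lambda>0$ and $\tau>0$ with $(1+\tau)\ell\le n-k$,
\[
\Pr\bigl(T>(1+\tau)\ell\bigr)\le\exp\{\varphi(\lambda,\tau)\ell\}.
\]
\end{lemma}

\begin{lemma}[Stopping at a given size]\label{lem:stop}
There is a constant $C>0$ such that, for all $\lambda<0$ and all integers $t=(1+\tau)\ell\in[\ell,n]$,
\[
\Pr(T=t)\le\exp\left\{\left[\varphi(\lambda,\tau)+C(1+\tau)^s\left(\frac1t+\frac tn\right)\right]\ell\right\}.
\]
\end{lemma}

Which of the two is useful depends on whether the ratio
\[
\psi(\tau):=\frac{\tau}{qa(1+\tau)^s}
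\]
is above or below $1$.
This function increases on $[0,1/(s-1)]$ and decreases afterwards.
Since $qa=\mu r\binom kr$, its maximum is
\begin{equation}\label{eq:max}
\psi\left(\frac1{s-1}\right)=\frac{(s-1)^{s-1}}{qa\,s^s}=\frac{\muc}{\mu}.
\end{equation}
For $\mu<\muc$, the number $\tau^*$ is the first point at which $\psi=1$.

\begin{corollary}\label{cor:stop}
For each $\theta\in(0,1)$ there are constants $c>0$ and $\delta\in(0,1)$ such that
$\Pr(T=t)\le\ee^{-ct}$ for all integers $t=(1+\tau)\ell\in[\ell,\delta n]$ with $\psi(\tau)\le\theta$.
\end{corollary}
\begin{proof}
Take $\lambda=(\log\theta)/q$ and $c:=a(1-\theta+\theta\log\theta)/2$,
which is positive because $\log(1/\theta)<1/\theta-1$.
From $\tau\le\theta qa(1+\tau)^s$ we get
\begin{equation}\label{eq:neg}
\varphi(\lambda,\tau)\le a(1+\tau)^s(\theta-1-\theta\log\theta)=-2c(1+\tau)^s .
\end{equation}
Choose $\delta$ with $C\delta\le c/2$. For large $n$ we also have $C/t\le C/\ell\le c/2$.
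The exponent in Lemma~\ref{lem:stop} is then at most $-c(1+\tau)^s\ell\le-ct$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:above}]
By~\eqref{eq:max}, Corollary~\ref{cor:stop} with $\theta=\muc/\mu$ applies to every $t\in[\ell,\delta n]$.
Together with Lemma~\ref{lem:small} for the same $\delta$, it gives
\[
\Pr(n-T\ge\epsilon_n n)\le\sum_{t\ge\ell}\ee^{-ct}+\sum_{u\ge1}(\ee\,\epsilon_n)^u=o(1).
\]
Finally, $\epsilon_n n=o(n)$, and $\epsilon_n n<1$ when $m=\omega(n\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:below}]
Fix $\tau\in(\tau^*,1/(s-1)]$. Then $\psi(\tau)>1$, so $\partial_\lambda\varphi(0,\tau)=qa(1+\tau)^s-\tau<0$.
As $\varphi(0,\tau)=0$, some $\lambda>0$ has $\varphi(\lambda,\tau)<0$,
and Lemma~\ref{lem:pass} gives $\Pr(T-\ell>\tau\ell)=o(1)$.
Now fix $\tau\in(0,\tau^*)$. On $[0,\tau]$ we have $\psi\le\psi(\tau)<1$, so Corollary~\ref{cor:stop} gives
$\Pr(T-\ell\le\tau\ell)\le\sum_{t\ge\ell}\ee^{-ct}=o(1)$.
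\end{proof}

Optimizing $\lambda$ in the two lemmas gives the bounds of~\cite[Theorems~8 and~9]{mw}, the first without its error term.
The calculation, which is not needed for the main results, is in Appendix~\ref{apx:ld}.

\begin{corollary}[Large deviations]\label{cor:ld}
If $\mu<\muc$, then for every fixed $\tau>\tau^*$,
\begin{equation}\label{eq:ld1}
\Pr\bigl(T\ge(1+\tau)\ell\bigr)\le
\exp\Bigl\{\ell\inf_{\lambda>0,\ \tau'\in(\tau^*,\tau)}\varphi(\lambda,\tau')\Bigr\}.
\end{equation}
If $\mu>\muc$ and $I:=-\sup_{\tau>0}\inf_{\lambda<0}\varphi(\lambda,\tau)$, then for every fixed $\alpha\in(0,1)$,
\begin{equation}\label{eq:ld2}
\Pr(n-T\ge\alpha n)\le\exp\{-I\ell+O(\ell^2/n+\log\ell)\}.
\end{equation}
Moreover, $I>0$ and $\ee^{-I}=\rho^{(1-(s-1)\tau)/s}$,
where $(\rho,\tau)$ is the unique solution in $(0,1)\times(0,\infty)$ of
\begin{equation}\label{eq:saddle}
\log\rho=sa(1+\tau)^{s-1}(\rho^q-1),\qquad \rho^q=\psi(\tau).
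\end{equation}
\end{corollary}

\section{Evolution of the number of active hyperedges}\label{sec:evo}
In this section, we prove Lemma~\ref{lem:pass}.
We grow sets $\emptyset=A_0\subset A_1\subset\dotsb$ with $|A_i|=i$.
Call a hyperedge \emph{active} at time $i$ if it has at least $s$ vertices in $A_i$.
Let $X_i$ be the number of active hyperedges, and let $D_i$ be the union of $L$ and these hyperedges.
To obtain $A_{i+1}$, add to $A_i$ the smallest vertex of $D_i\setminus A_i$,
or the smallest vertex outside $A_i$ if $D_i\subseteq A_i$.
Put $t:=\lfloor(1+\tau)\ell\rfloor$.

Suppose that $T>(1+\tau)\ell$.
Then $D_i\subseteq A_i$ is impossible for $i\le t$, as $A_i$ would be a closed set containing $L$.
Hence $A_{i+1}\subseteq D_i$ for all $i\le t$.
A hyperedge that becomes active at time $i\le t$ has $s$ vertices in $A_i\subseteq D_{i-1}$,
so it adds at most $q$ new vertices.
Therefore $t+1\le|D_t|\le\ell+qX_t$, which implies $qX_t>\tau\ell$.

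Let $\pi_i$ be the probability that a uniform $k$-set has at least $s$ vertices in a fixed $i$-set.
Thus $\pi_0=0$, and $\pi_i<1$ for $i\le n-k$.
Condition on the indices and contents of the hyperedges active at time $i<t$.
This determines $A_1,\dotsc,A_{i+1}$.
Of each other hyperedge it says only that fewer than $s$ of its vertices lie in $A_i$.
So these hyperedges are independent and uniform subject to that restriction,
and each is still inactive at time $i+1$ with probability $(1-\pi_{i+1})/(1-\pi_i)$.
By induction, $m-X_i\sim\mathrm{Binom}(m,1-\pi_i)$ for $i\le t$. In particular,
\[
X_t\sim\mathrm{Binom}(m,\pi_t),
\qquad
m\pi_t\le m\binom ks\left(\frac tn\right)^s\le a(1+\tau)^s\ell .
\]
Markov's inequality now gives
\[
\Pr\bigl(T>(1+\tau)\ell\bigr)
\le\ee^{-\lambda\tau\ell}\,\mathbb{E}\bigl[\ee^{q\lambda X_t}\bigr]
\le\exp\{m\pi_t(\ee^{q\lambda}-1)-\lambda\tau\ell\}
\le\ee^{\varphi(\lambda,\tau)\ell}.
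\]
This proves Lemma~\ref{lem:pass}.

\section{Generating function of the marked positions}\label{sec:gen}
In this section, we prove Lemma~\ref{lem:stop}.
Order each hyperedge at random, so that $e_1,\dotsc,e_m$ are independent uniform $k$-tuples of distinct vertices.
A \emph{pattern} is a sequence $M=(M_1,\dotsc,M_m)$ of subsets of $[k]$
with $|M_j|\le q$ for all $j$ and $\sum_j|M_j|=t-\ell$.
We call the positions of $e_j$ that belong to $M_j$ \emph{marked}.
Let $B_M$ consist of $L$ and the vertices at the marked positions, and let $\mathcal{E}_M$ be the event that
\begin{enumerate}
\item[(a)] $|B_M|=t$,
\item[(b)] every hyperedge with a mark is contained in $B_M$, and
\item[(c)] no hyperedge without a mark has exactly $s$ vertices in $B_M$.
\end{enumerate}
If $T=t$, then $\mathcal{E}_M$ holds for some $M$.
Indeed, run the algorithm, and whenever it picks a hyperedge,
mark in that hyperedge the positions of the at most $q$ vertices removed in that step.
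This gives a pattern with $B_M=R$. Then (a) and (b) are clear, and (c) holds because $R$ is closed and $s<k$.

Now fix a pattern $M$, and condition only on the vertices at its marked positions.
This determines $B_M$ and leaves the hyperedges independent.
Suppose that (a) holds, and put $x:=t/n$.
A hyperedge with $i\ge1$ marks satisfies (b) with probability
\[
\prod_{h=i}^{k-1}\frac{t-h}{n-h}\le x^{k-i}.
\]
A hyperedge without a mark is still uniform, so it satisfies (c) with probability $1-p$, where
\[
p:=\frac{\binom ts\binom{n-t}q}{\binom nk}=\binom ks x^s\bigl(1+O(1/t+x)\bigr).
\]
Hence $\Pr(\mathcal{E}_M)\le\prod_j w_{|M_j|}$, with $w_0:=1-p$ and $w_i:=x^{k-i}$ for $i\ge1$.
The sum of these products over all patterns is the coefficient of $z^{t-\ell}$ in $F(z)^m$, where
\[
F(z):=1-p+\sum_{i=1}^q\binom ki x^{k-i}z^i .
\]
All coefficients are nonnegative, so for every $z>0$,
\begin{equation}\label{eq:key}
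\Pr(T=t)\le z^{-(t-\ell)}F(z)^m\le z^{-\tau\ell}\exp\{m(F(z)-1)\}.
\end{equation}
Take $z=\ee^\lambda<1$.
The term $i=q$ of the sum in $F$ is $\binom ks x^s\ee^{q\lambda}$, and the terms $i<q$ are $O(x^{s+1})$.
Also $m\binom ks x^s=a(1+\tau)^s\ell\,(1+O(1/m))$, where $1/m\le1/t$. Thus
\[
m(F(z)-1)=a(1+\tau)^s\ell\,\bigl(\ee^{q\lambda}-1+O(1/t+x)\bigr),
\]
uniformly in $\lambda<0$ and $t\in[\ell,n]$.
Substituting this into~\eqref{eq:key} proves Lemma~\ref{lem:stop}.

\appendix
\section{Proof of Lemma~\ref{lem:small}}\label{apx:small}
Fix a set $B$ of size $n-u>\delta n$.
If $B$ is closed, then no hyperedge has exactly one vertex outside $B$, since $k-1\ge s$.
A uniform hyperedge has exactly one vertex outside $B$ with probability
\[
\frac{ku}{n}\prod_{h=0}^{k-2}\frac{n-u-h}{n-1-h}
\ge\frac{ku}{n}\left(\delta-\frac kn\right)^{k-1}
\ge\frac{\delta^{k-1}u}{n}.
\]
Summing over $B$ and using $u\ge\epsilon_n n$, we obtain
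\[
\Pr(T=n-u)\le\binom nu\exp\{-\delta^{k-1}um/n\}
\le\left(\frac{\ee\,n\,\epsilon_n^2}{u}\right)^u\le(\ee\,\epsilon_n)^u .
\]

\section{Proof of Corollary~\ref{cor:ld}}\label{apx:ld}
Inequality~\eqref{eq:ld1} is Lemma~\ref{lem:pass} applied to each $\tau'\in(\tau^*,\tau)$.

Let $\mu>\muc$, take $c$ and $\delta$ from the proof of Theorem~\ref{thm:above},
and put $g(\tau):=\inf_{\lambda<0}\varphi(\lambda,\tau)$.
We have $g(0)=-a$, and by~\eqref{eq:neg},
\begin{equation}\label{eq:g}
-a(1+\tau)^s\le g(\tau)\le-2c(1+\tau)^s .
\end{equation}
Hence $2c\le I\le a$, and $g(\tau)\le-I$ for all $\tau\ge0$.
By Lemma~\ref{lem:stop}, each of the $O(\ell)$ values $t\le a\ell/c$ has
$\Pr(T=t)\le\exp\{-I\ell+O(1+\ell^2/n)\}$.
By Corollary~\ref{cor:stop}, the values $a\ell/c<t\le\delta n$ have total probability $O(\ee^{-a\ell})$.
By Lemma~\ref{lem:small}, the values $\delta n<t\le(1-\alpha)n$ have total probability
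$O((\ee\,\epsilon_n)^{\alpha n})=\ee^{-\omega(n)}$.
Since $I\le a$, these three bounds add up to~\eqref{eq:ld2}.

It remains to evaluate $I$.
For $\tau>0$, the infimum defining $g(\tau)$ is attained at $\lambda=\log\rho$, where $\rho^q=\psi(\tau)<1$.
Therefore
\[
g'(\tau)=sa(1+\tau)^{s-1}(\rho^q-1)-\log\rho ,
\]
which tends to $+\infty$ as $\tau\to0$.
By~\eqref{eq:g}, $g(\tau)\to-\infty$ as $\tau\to\infty$.
So $g$ attains its supremum at a zero of $g'$.
There~\eqref{eq:saddle} holds, and $-I=g(\tau)=((1+\tau)/s-\tau)\log\rho$, as claimed.
For uniqueness, put $y:=\rho^q$ and $h(y):=y\log y/(y-1)$. Then~\eqref{eq:saddle} implies
\[
\frac{s\tau}{1+\tau}=h(y),\qquad sqa=\frac{h(y)}{y}\left(1-\frac{h(y)}s\right)^{s-1}.
\]
On $(0,1)$, the function $h$ increases from $0$ to $1$, while $h(y)/y$ strictly decreases.
Thus the second equation determines $y$, and the first then determines $\tau$.

\end{document}
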